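\documentclass[10pt]{article}

\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\w}{\omega}
\newcommand{\lm}{\lambda}
\newcommand{\ep}{\epsilon}
\newcommand{\vp}{\varphi}
\newcommand{\inc}{\subseteq}
\newcommand{\sk}{{\mathsf k}}
\newcommand{\m}{{\mathfrak m}}
\newcommand{\n}{{\mathfrak n}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\ot}{^{\oplus t}}
\DeclareMathOperator{\crk}{cr}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\td}{trdeg}

\begin{document}

\title{\large Computing Generic Cactus Rank in Odd Degree}
\author{Claude}
\date{Autonomous unpublished manuscript}
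\maketitle

\begin{abstract}
\noindent
The cactus rank of a form is the least length of a Gorenstein Artin algebra apolar to it. For every odd degree $d=2q+1\geq 3$ and all sufficiently large $n$, we show that a general form of degree $d$ in $n+1$ variables has cactus rank exactly $2\binom{n+q}{q}$, in any characteristic. We also find all the algebras that attain this minimum. There is one for each point of $\PP^n$. It is local and compressed, and it links the $(q+1)$st power of the maximal ideal to itself.

More generally, the least length of a scheme apolar to $t$ general forms of degree $2q+1$ is $(t+1)\binom{n+q}{q}$ for large $n$. In even degree at least four, over $\mathbb C$, we show that the compressed algebras of socle degree $d$ are never the shortest.\\
Keywords: Gorenstein Artin algebra; cactus rank; compressed algebra; Gorenstein colength.
\end{abstract}

\section{\large Introduction}

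How short can a Gorenstein Artin ring be when part of its structure is prescribed? For the Gorenstein colength of \cite{A1}, the prescribed part is a quotient ring. Let $P$ be a polynomial ring in $n$ variables over a field, let $\m$ be the ideal of the origin, and put
\[
N_{2q}=\binom{n+q}{q}+\binom{n+q-1}{q-1},\qquad N_{2q+1}=2\binom{n+q}{q}.
\]
Thus $N_d$ is the length of a compressed Gorenstein quotient of $P$ of socle degree $d$. In characteristic zero, Ananthnarayan proves in \cite[Theorem 3.1]{A2} that the shortest Gorenstein rings mapping onto $P/\m^{q+1}$ have length $N_{2q}$. Compressed algebras of socle degree $2q+1$ occur in the same paper, where they link $\m^{q+1}$ to itself (\cite[Remarks 3.10 and 4.5]{A2}).

We show that these algebras of odd socle degree solve a second extremal problem, in which one prescribes a generator of the canonical module up to degree $d$.

\begin{definition}
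Let $\sk$ be an algebraically closed field and $T=\sk[X_0,\ldots,X_n]$. A {\it form} of degree $d$ is a linear functional on $T_d$. (This is a divided power form, and in characteristic zero it can be identified with an ordinary one.) Let $F=(F_1,\ldots,F_t)$ be a tuple of forms of degree $d$. A finite subscheme $Z\inc\PP^n$ is {\it apolar} to $F$ if every $F_a$ vanishes on $I(Z)_d$. The {\it cactus rank} of $F$ is
\[
\crk(F)=\min\{\lm(Z): Z \text{ is apolar to } F\},
\]
where $\lm$ denotes length.
\end{definition}

For a single form, this is the scheme length of Iarrobino and Kanev \cite{IK}, and a shortest apolar scheme is Gorenstein \cite{BB}. In suitable affine coordinates, $\crk(F)$ is then the least length of a Gorenstein Artin quotient $A$ of $P$, not necessarily local, such that a generator of $\w_A$ induces $F$ on the polynomials of degree at most $d$. The two questions asked about Gorenstein colength in \cite[Question 1.2]{A2} take the following form.

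\begin{question}\label{MQ}\hfill{}\\
a) What is the cactus rank of a general form of degree $d$ in $n+1$ variables?\\
b) Which Gorenstein Artin algebras attain it?
\end{question}

Part (a) is Question 1 of Bernardi and Ranestad \cite{BR}, and it is described in \cite{BJMR} as a major open problem. For a general form, the catalecticant matrix and \cite[Theorem 3]{BR} give
\[
\boxed{\quad\binom{n+\lfloor d/2\rfloor}{n}\ \leq\ \crk(F)\ \leq\ N_d.\quad}
\]
In odd degree these bounds differ by a factor of two. The upper bound comes from the {\it natural apolar scheme} $Z_{F,z}$ at a point $z\in\PP^n$. This is the smallest apolar subscheme of the $d$th infinitesimal neighbourhood of $z$ (see Lemma \ref{nat}).

When all the competing Gorenstein schemes are smoothable, as happens for $n\leq3$ and in length at most $13$ (see \cite{CJN}), part (a) reduces to the Alexander--Hirschowitz theorem \cite{AH}. For large $n$ the relevant schemes are not smoothable, and the components of the Hilbert scheme containing them have not been classified. Determinantal lower bounds for cactus rank are given in \cite{Ga}, and algorithms for individual forms in \cite{BJR}. The generic value also limits what linear rank methods can prove about border rank, and Buczy\'nski \cite{Bu} observes in this connection that it is rarely known. To our knowledge, there was no odd degree $d\geq5$ for which it was known for large $n$.

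We answer both parts of Question \ref{MQ} in every odd degree, once $n$ is large.

\begin{theorem}\label{main}
Let $q,t\geq1$ and $d=2q+1$. There is an integer $n_0$, depending only on $q$ and $t$, with the following property. If $n\geq n_0$ and $F$ is a general $t$-tuple of forms of degree $d$ in $n+1$ variables over an algebraically closed field, then
\[
\crk(F)=(t+1)\binom{n+q}{q},
\]
and the apolar schemes of this length are exactly the schemes $Z_{F,z}$, $z\in\PP^n$. In particular, a general form of degree $d$ has cactus rank $N_d$.
\end{theorem}

For $d=3$ and $t=1$, this is the value $2n+2$ conjectured in \cite{BR} for $n\geq 8$. We make no attempt to find the least $n_0$.

Section 2 collects the tools for counting parameters. In section 3 we prove Theorem \ref{main}. The idea of first fixing the action of a few generators comes from the enumeration of $p$-groups by Sims \cite{Si} and of commutative algebras by Poonen \cite{Po}. The idea of locating the canonical module of a quotient inside a Gorenstein ring comes from \cite{A1,A2}. Section 4 gives consequences for linkage and for cactus varieties. In section 5 we show that the formula $\crk(F)=N_d$ fails in even degree. There we prove only an upper bound.

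\section{\large Counting Parameters}

\noindent
{\bf Notation:} Let $K\supseteq\sk$ be an algebraically closed field and $P=K[x_1,\ldots,x_n]$. Subfields of $K$ are understood to contain $\sk$, and $\td$ means transcendence degree over $\sk$. Dimensions and duals $(\ )^*$ are taken over $K$. We write $P_{\leq j}$ for the space of polynomials of degree at most $j$, and $\m_z$ for the ideal of a point $z\in K^n$.

By setting $X_0=1$, we regard a form of degree $d$ over $K$ as a functional on $P_{\leq d}$. The scheme defined by an ideal $I\inc P$ of finite colength is apolar to $F=(F_1,\ldots,F_t)$ if and only if each $F_a$ vanishes on $I\cap P_{\leq d}$. Equivalently, each $F_a$ is induced by an element of the canonical module $(P/I)^*$.

For $u=(u_1,\ldots,u_t)\in P_{\leq d}\ot$, put $F(u)=\sum_a F_a(u_a)$. We call $F$ {\it generic} if the values of the $F_a$ on the monomials of degree at most $d$ are algebraically independent over $\sk$.\\

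We first recall the construction of \cite{BR}, in the form we need.

\begin{lemma}\label{nat}
Let $F$ be any $t$-tuple of forms of degree $d$, and let $\m=\m_z$. Among the subschemes of $V(\m^{d+1})$ that are apolar to $F$, there is a smallest one, $Z_{F,z}$. If $A$ is its coordinate ring and $0\leq j\leq d$, then there is an embedding of $P$-modules
\[
\m^jA\hookrightarrow\big((P/\m^{d+1-j})^*\big)\ot .
\]
In particular, if $d=2q+1$, then $\lm(A)\leq(t+1)\binom{n+q}{q}$.
\end{lemma}

\begin{proof}
Since $P=P_{\leq d}\oplus\m^{d+1}$, each $F_a$ extends uniquely to a functional $\vp^z_a$ on $P$ that vanishes on $\m^{d+1}$. An ideal containing $\m^{d+1}$ defines an apolar scheme exactly when every $\vp_a^z$ vanishes on it. The largest such ideal is the kernel of the map
\[
P\to(P^*)\ot,\qquad f\mapsto(f\vp_1^z,\ldots,f\vp_t^z).
\]
This map sends $\m^j$ to functionals vanishing on $\m^{d+1-j}$, which gives the embedding. For the last statement, take $j=q+1$ and use $\lm(A/\m^{q+1}A)\leq\binom{n+q}{q}$.
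\end{proof}

Genericity will enter the proof only through the next lemma.

\begin{lemma}\label{count}
Let $F$ be generic. Let $E_1,E_2\inc P$ and $E_3\inc P\ot$ be finite-dimensional subspaces with $E_1E_2E_3\inc P_{\leq d}\ot$. Suppose that a subfield $K'$ contains the coefficients of a basis of each $E_i$, together with all the values $F(e_1e_2e_3)$ on products of these basis elements. Then
\[
\dim E_1\cdot\dim E_2\cdot\dim E_3\leq3^d\td K'.
\]
\end{lemma}

\begin{proof}
Let $U$ be the span of the products $e_1e_2e_3$, and let $\nu$ be the number of coefficients of $F$. These coefficients satisfy $\dim U$ independent affine linear equations over $K'$. Hence $\nu\leq\td K'+(\nu-\dim U)$, that is, $\dim U\leq\td K'$.

Choose compatible monomial orders on $P$ and $P\ot$. The nonzero elements of $E_i$ have exactly $\dim E_i$ distinct leading monomials. A product of three such monomials, one for each $i$, is the leading monomial of an element of $U$. A monomial of $P_{\leq d}\ot$ has at most $3^d$ factorizations of this kind. Therefore $\prod_i\dim E_i\leq3^d\dim U$.
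\end{proof}

We will use the theorem of Eakin and Sathaye (\cite{ES}, see also \cite[Theorem 8.6.8]{HS}) in its graded form.

\begin{theorem}[Eakin, Sathaye]\label{ESthm}
Let $S$ be a standard graded $K$-algebra, and let $j,s\geq1$. If $\dim S_j<\binom{s+j}{s}$, then $S_j=l_1S_{j-1}+\cdots+l_sS_{j-1}$ for general $l_1,\ldots,l_s\in S_1$.
\end{theorem}

As a first consequence, a small space of middle partial derivatives depends on few parameters. Fix $z\in K^n$, put $\xi_i=x_i-z_i$, and let $Q_j$ be the space of homogeneous polynomials of degree $j$ in $\xi_1,\ldots,\xi_n$. For $G\in Q_{2q+2}^*$, define
\[
W(G)=\{G(g\,\cdot\,): g\in Q_{q+1}\}\inc Q_{q+1}^*.
\]

\begin{lemma}\label{few}
Suppose that $b=\dim W(G)<\binom{s+q+1}{s}$. Then $W(G)$ has a basis whose values on the monomials in the $\xi_i$ lie in a subfield of transcendence degree at most $nb^2+sb\dim Q_q$.
\end{lemma}

\begin{proof}
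Apply Theorem \ref{ESthm} to the quotient of $K[\xi_1,\ldots,\xi_n]$ by the ideal generated by the kernel of $Q_{q+1}\to W(G)$. We obtain $l_1,\ldots,l_s\in Q_1$ such that $W(G)$ has a basis consisting of functionals $w=G(l_ju\,\cdot\,)$ with $u\in Q_q$ and $1\leq j\leq s$. Put
\[
U_j=\{w'(l_j\,\cdot\,):w'\in W(G)\}\inc Q_q^*.
\]
Then $\dim U_j\leq b$, so bases of all the $U_j$ can be written down using at most $sb\dim Q_q$ scalars.

For a basis element $w=G(l_ju\,\cdot\,)$ and $1\leq i\leq n$, we have
\[
w(\xi_i\,\cdot\,)=G((u\xi_i)l_j\,\cdot\,)\in U_j.
\]
Expanding these $nb$ functionals in the chosen bases takes at most $nb^2$ more scalars. Every monomial of degree $q+1$ is divisible by some $\xi_i$, so the value of $w$ on it lies in the field generated by these scalars.
\end{proof}

Finally, we record two facts from linear algebra. The first goes back to Flanders \cite{Fl}, and the second is the Frobenius rank inequality.

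\begin{lemma}\label{lin}
{\rm a)} Let $H$ have maximal rank in a linear space of bilinear forms on a finite-dimensional $K$-vector space. If $v$ lies in the left kernel of $H$ and $v'$ in its right kernel, then $H'(v,v')=0$ for every $H'$ in the space.

\noindent
{\rm b)} Given a pairing $X\times X'\to K$ of finite rank and subspaces $X_1\inc X$, $X_1'\inc X'$, the ranks of its restrictions satisfy
\[
\rk(X,X')\geq\rk(X_1,X')+\rk(X,X_1')-\rk(X_1,X_1').
\]
\end{lemma}

\begin{proof}
a) Border a maximal nonsingular block of $H$ by the row $v$ and the column $v'$. The corresponding minor of $H+\tau H'$ vanishes for all $\tau\in K$. Its coefficient of $\tau$ is a nonzero multiple of $H'(v,v')$.

b) Let $X_2$ be the orthogonal of $X_1'$ in $X$. Then $\rk(X,X')-\rk(X,X_1')=\rk(X_2,X')$, while $\rk(X_1,X')-\rk(X_1,X_1')=\rk(X_1\cap X_2,X')$. The second number is at most the first.
\end{proof}

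\section{\large Forms of Odd Degree}

Most of this section is devoted to the generic case of Theorem \ref{main}.

\begin{theorem}\label{gen}
Let $q,t\geq1$, $d=2q+1$ and $p=\binom{n+q}{q}$, where $n$ is sufficiently large in terms of $q$ and $t$. Let $F$ be a generic $t$-tuple of forms of degree $d$, and let $Z\inc\PP^n_K$ be apolar to $F$ with $\lm(Z)\leq(t+1)p$. Then $\lm(Z)=(t+1)p$, and $Z=Z_{F,z}$ for some point $z$.
\end{theorem}

The scheme $Z$ extends $F$ to functionals on all of $P$. We first find a point $z$ at which these functionals have small rank on $\m_z^{q+1}\times\m_z^{q+1}$ (Proposition \ref{coarse}). We then show that a small nonzero rank would force $\lm(Z)>(t+1)p$.\\

\noindent
{\bf Notation:} All constants implied by $O(\ )$ depend only on $q$ and $t$. Put $V=P_{\leq q}$, so that $\dim V=p$, and put $\ep=n^{-1/(2q+2)}$. Let $s$ be the least integer with $\binom{s+q+1}{s}>(t+1)p$. Since $p$ has order $n^q$, the integer $s$ has order $n^{q/(q+1)}$. Hence
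\[
s/n,\quad 1/s,\quad 1/n,\quad 1/p\qquad\text{are all }O(\ep^2).
\]

As $\sk$ is infinite, a change of coordinates defined over $\sk$ moves $Z$ off the hyperplane $X_0=0$. Such a change keeps $F$ generic. Let $A=P/I$ be the coordinate ring of $Z$, let $r=\lm(A)\leq(t+1)p$, and let $\w=A^*$. Choose $\vp_1,\ldots,\vp_t\in\w$ inducing $F_1,\ldots,F_t$, and define
\[
\theta:A\ot\to\w,\qquad\theta(u)=\sum_a u_a\vp_a .
\]
We use the same symbols for polynomials and their images in $A$. For subspaces $X\inc P$ and $X'\inc P\ot$, let $\rk(X,X')$ be the rank of the pairing $(f,u)\mapsto\theta(u)(f)$. This rank is at most $r$. Note that $\theta(u)(f)=F(fu)$ whenever $fu\in P_{\leq d}\ot$.\\

We now choose a subring $B$ of $P$. Apply Theorem \ref{ESthm}, with $j=q+1$, to the associated graded ring of each local factor of $A$. By Nakayama's lemma, general linear forms $l_1,\ldots,l_s\in P$ satisfy
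\[
\m_z^{q+1}A_{\m_z}\inc(l_1-l_1(z),\ldots,l_s-l_s(z))A_{\m_z}\qquad\text{for all }z\in Z.
\]
They are also linearly independent and separate the points of $Z$. Since $\sk$ is infinite, we can choose such forms with coefficients in $\sk$. Let $L$ be their span and $B=K[l_1,\ldots,l_s]$. The ideal $\m_z\cap B$ generates the unit ideal at the other points of $Z$, so
\begin{equation}\label{red}
\m_z^{q+1}A\inc(\m_z\cap B)A\qquad\text{for all }z\in Z.
\end{equation}

Let $Y\inc V$ be the span of $y=\lfloor3^dtp/s\rfloor+1$ distinct monomials. Then $y=O(\ep^2p)$. Let $N\inc A$ be the $B$-submodule generated by the image of $Y$, and put $M=A/N$.

\begin{lemma}\label{big}
We have $\dim N\geq tp$, and hence $\dim M\leq p$.
\end{lemma}

\begin{proof}
Suppose that $0\neq u\in V\ot$ and that $\theta(u)$ vanishes on $N$. Then $F(LYu)=0$. Apply Lemma \ref{count} to $L$, $Y$ and $Ku$, with $K'$ generated by the $tp$ coefficients of $u$. This gives $sy\leq3^dtp$, contrary to the choice of $y$. Thus $V\ot$ embeds in $N^*$.
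\end{proof}

Fix a basis of $A$. Let $K_0$ be the subfield generated by
\begin{itemize}
\item the entries of the matrices of multiplication by $l_1,\ldots,l_s$ on $A$,
\item the entries of the matrices of the bilinear forms $(f,g)\mapsto\vp_a(fg)$ on $A$,
\item the coordinates in $A$ of the monomials in $V$,
\item the coordinates in $A$ of the products $x_iv$, where $v$ is a monomial in $Y$, and
\item the coordinates of the points of $Z$.
\end{itemize}
Counting these generators gives
\begin{equation}\label{K0}
\td K_0\leq sr^2+tr^2+pr+nyr+nr=O(\ep^2np^2).
\end{equation}
By comparison, the number of coefficients of $F$ has order $np^2$.

\begin{lemma}\label{tensor}
Let $E$ and $E'$ be subspaces, either both of $V$ or both of $M$. Let $e$ be the dimension of the image of $E\otimes_KE'$ in $M\otimes_BM$. Then
\[
\dim E\cdot\dim E'=O(e+\ep^2p^2).
\]
\end{lemma}

\begin{proof}
Since $\dim V\geq\dim M$, the preimage in $V$ of a subspace of $M$ has dimension at least that of the subspace. So we may assume that $E,E'\inc V$.

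The kernel of $A\otimes_BA\to M\otimes_BM$ is spanned by the images of $Y\otimes_KA$ and $A\otimes_KY$. Hence the image of $E\otimes_KE'$ in $A\otimes_BA$ has dimension $e'\leq e+2yr$.

Let $K_1$ be obtained from $K_0$ by adjoining the coefficients of bases $(u_\alpha)$ of $E$ and $(v_\beta)$ of $E'$. There are at most $2p^2$ of these. The space $A\otimes_BA$ is the quotient of $A\otimes_KA$ by the images of the maps $l_j\otimes1-1\otimes l_j$, so it is defined over $K_0$. Therefore, in $A\otimes_BA$, all the tensors $u_\alpha\otimes v_\beta$ are $K_1$-linear combinations of $e'$ of them.

For each $i$, the rule $f\otimes g\mapsto\vp_1(x_ifg)$ defines a functional on $A\otimes_BA$. Adjoin to $K_1$ the values of these $n$ functionals on the $e'$ chosen tensors. The resulting field contains every $F_1(x_iu_\alpha v_\beta)$. Apply Lemma \ref{count} to $\langle x_1,\ldots,x_n\rangle$, to $E$, and to $E'$ placed in the first summand of $P\ot$. We get
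\[
n\dim E\cdot\dim E'\leq3^d\big(\td K_0+2p^2+n(e+2yr)\big).
\]
The result now follows from (\ref{K0}).
\end{proof}

Lemma \ref{tensor} says that tensoring over $B$ collapses very little. We deduce that $B$ acts on $M$ almost by scalars.

\begin{lemma}\label{scalar}
There is a maximal ideal $\n$ of $B$ with $\dim\n M=O(\ep p)$ and $\dim M/\n M\geq p-O(\ep p)$.
\end{lemma}

\begin{proof}
We use Lemma \ref{tensor} four times.

First take $E=\ker(V\to M)$ and $E'=V$. Then $e=0$, so $\dim E=O(\ep^2p)$. Hence $\dim M\geq p-O(\ep^2p)$.

Second, take $E=E'=V$. For large $n$ this gives $\dim M\otimes_BM\geq\delta p^2$, where $\delta>0$ depends only on $q$ and $t$. Choose a maximal ideal $\n$ of $B$ for which $\mu=\dim M/\n M$ is largest. Each primary component of $M$ is generated by at most $\mu$ elements, so $\dim M\otimes_BM\leq\mu\dim M\leq\mu p$. Thus $\mu\geq\delta p$.

Third, regard the functionals on $M\otimes_BM$ as bilinear forms on $M$, and choose one, $H$, of maximal rank. Its left kernel $E$ and right kernel $E'$ have the same dimension. By Lemma \ref{lin}(a), the image of $E\otimes_KE'$ in $M\otimes_BM$ is zero. Therefore $\dim E=O(\ep p)$.

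Finally, the map $h:M\to M^*$ given by $h(v)=H(v,\,\cdot\,)$ is $B$-linear, and its kernel is $E$. Put $D=h^{-1}(0:_{M^*}\n)$. Since $(0:_{M^*}\n)$ has dimension $\mu$ and $\dim M=\dim M^*$, we have $\dim D\geq\mu\geq\delta p$. Moreover $\n D\inc E$. So the image of $D\otimes_K\n M$ in $M\otimes_BM$ lies in the image of $E\otimes_KM$, which has dimension $O(\ep p^2)$. Lemma \ref{tensor} gives
\[
\delta p\cdot\dim\n M=O(\ep p^2).
\]
Together with the first step, this proves both assertions.
\end{proof}

\begin{proposition}\label{coarse}
There is a point $z\in Z$ such that $\rk\big(\m_z^{q+1},(\m_z^{q+1})\ot\big)=O(\ep p)$.
\end{proposition}

\begin{proof}
Let $\n$ be as in Lemma \ref{scalar}, and put $J=\n A$ and $R=A/J$. Then $\lm(R)\geq p-O(\ep p)>0$, so $\n=\m_z\cap B$ for some $z\in Z$. By (\ref{red}), $\m_z^{q+1}A\inc J$. Identify the canonical module $\w_R$ with $\{\psi\in\w:\psi(J)=0\}$, and put
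\[
C=\w_R+\theta(N\ot)\inc\w .
\]
The subspaces $J$, $\w_R$ and $N$, and the map $\theta$, are all defined over $K_0$.

We claim that $\psi(x_iv)\in K_0$ whenever $\psi\in C$ has coordinates in $K_0$ and $v$ is a monomial in $V$. It is enough to check this on $K_0$-rational spanning sets of the two summands of $C$.

Suppose first that $\psi\in\w_R$. Let $v'\in V$ be the Taylor polynomial of order $q$ of $x_iv$ at $z$. Its coefficients lie in $K_0$, and $x_iv-v'\in\m_z^{q+1}$. Hence $\psi(x_iv)=\psi(v')\in K_0$.

Next suppose that $\psi=gv_0\vp_a$, where $g$ is a monomial in $l_1,\ldots,l_s$ and $v_0$ is a monomial in $Y$. Both $g\cdot(x_iv_0)$ and $v$ have coordinates in $K_0$. So $\psi(x_iv)=\vp_a((gx_iv_0)\,v)\in K_0$. This proves the claim.

Now let $E=\{u\in V\ot:\theta(u)\in C\}$, a subspace defined over $K_0$. By the claim, Lemma \ref{count} applies to $\langle x_1,\ldots,x_n\rangle$, $V$ and $E$, with $K'=K_0$. By (\ref{K0}), it gives $\dim E=O(\ep^2p)$. Since $V\ot/E$ embeds in $\w/C$, we obtain
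\[
\dim C\leq r-tp+O(\ep^2p)\leq p+O(\ep^2p).
\]
On the other hand, $\dim\w_R\geq p-O(\ep p)$. Therefore $\dim C/\w_R=O(\ep p)$.

In other words, the image of $N\ot$ in $\w/\w_R=J^*$ has dimension $O(\ep p)$. Since $(J+N)/N=\n M$ also has dimension $O(\ep p)$, the image of $J\ot$ in $J^*$ has dimension $O(\ep p)$. The proposition follows because $\m_z^{q+1}A\inc J$.
\end{proof}

From now on we fix this point $z$. We define $Q_j$ and $W(G)$ with respect to $z$ as in section 2, and we abbreviate $Q=Q_{q+1}$. Note that $\dim Q=np/(q+1)$. The next estimate has no additive error term, and this is what allows an exact answer.

\begin{proposition}\label{fine}
Let $G_1,\ldots,G_t\in Q_{2q+2}^*$ and $W=W(G_1)+\cdots+W(G_t)$. Suppose that $b=\dim W\leq p$. Put
\[
D=\{u\in V\ot:\theta(u)|_Q\in W\},\qquad c=\dim D.
\]
Then $c=O\big((b/p+\ep^2)\,b\big)$.
\end{proposition}

\begin{proof}
We may assume that $c\geq1$. Apply Lemma \ref{few} to each $G_a$, and extract a basis of $W$ from the resulting bases. This basis is defined over a field of transcendence degree at most $t(nb^2+sbp)$. Adjoin to this field the coordinates of $z$, the coefficients of a basis of $D$, and the coefficients that express $\theta(u)|_Q$ in the basis of $W$, for each basis element $u$ of $D$.

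We have $QD\inc P_{\leq d}\ot$. The new field contains $F(gu)=\theta(u)(g)$ for every monomial $g\in Q$ in the $\xi_i$ and every basis element $u$ of $D$. Lemma \ref{count}, applied to $K$, $Q$ and $D$, gives
\[
\frac{cnp}{q+1}\leq3^d\big(t(nb^2+sbp)+n+ctp+cb\big).
\]
Since $c\geq1$ and $b\leq p$, we have $n+ctp+cb=O(\ep^2cnp)$. For large $n$, these terms can be absorbed into the left side. Dividing by $np$ finishes the proof.
\end{proof}

\noindent
{\it Proof of Theorem \ref{gen}.} Let $\rho=O(\ep p)$ be the rank in Proposition \ref{coarse}. For large $n$, Proposition \ref{fine} shows that
\begin{equation}\label{third}
c\leq b/3\qquad\text{for every choice of $G_1,\ldots,G_t$ with }b\leq\rho.
\end{equation}

First take $G_a=\vp_a|_{Q_{2q+2}}$. Then $W$ is the image of $Q\ot$ in $Q^*$, so $b=\rk(Q,Q\ot)\leq\rho$. The image of $V\ot$ in $Q^*/W$ has dimension $tp-c$. Hence
\[
\rk(Q,P\ot)\geq b+tp-c.
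\]
Next consider the map $P\to(Q\ot)^*$ given by the pairing. The image of $Q$ has dimension $b$. If $v\in V$ maps into this image, then $(v\vp_1)|_Q\in W(G_1)$, so $(v,0,\ldots,0)\in D$. Hence
\[
\rk(P,Q\ot)\geq b+p-c.
\]
By Lemma \ref{lin}(b) and (\ref{third}),
\[
r\geq\rk(P,P\ot)\geq(t+1)p+b-2c\geq(t+1)p+b/3.
\]
Since $r\leq(t+1)p$, we conclude that $r=(t+1)p$ and $b=c=0$. In particular, no apolar scheme has length less than $(t+1)p$.

It remains to identify $Z$. Since $b=0$, the image of $Q$ in $A$ is annihilated by the subspace $\theta(Q\ot)$ of $\w$. This subspace has dimension $\rk(P,Q\ot)\geq p$. So the image of $Q$ in $A$ has dimension at most $tp$, and the same is true of the space $\w|_Q$ of restrictions to $Q$. As $c=0$, the map $V\ot\to\w|_Q$ is injective. It is therefore bijective.

Now fix $f\in P$ and an index $a$. Make a second choice of functionals, namely $G_1=(f\vp_a)|_{Q_{2q+2}}$ and $G_2=\cdots=G_t=0$. Let $W'$, $b'$ and $c'$ be the corresponding data. The elements of $W'$ are the restrictions to $Q$ of the functionals $fg\vp_a$ with $g\in Q$. Since $fg\in\m_z^{q+1}$, we have $b'\leq\rho$. Since $W'\inc\w|_Q$, the bijection above gives $c'=b'$. By (\ref{third}), $b'=0$. Thus $\vp_a(fQ_{2q+2})=0$.

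This holds for all $f$ and $a$, so every $\vp_a$ vanishes on $\m_z^{d+1}$. Hence $\vp_a$ is the functional $\vp_a^z$ from the proof of Lemma \ref{nat}. As $\vp_a(I)=0$, it follows that $Z_{F,z}\inc Z$. But $Z_{F,z}$ is apolar to $F$, so its length is at least $(t+1)p$. Therefore $Z=Z_{F,z}$.\hfill$\square$\\

\noindent
{\it Proof of Theorem \ref{main}.} Let $\mathbb A$ be the affine space over $\sk$ of $t$-tuples of forms of degree $d$. Call a tuple {\it exceptional} if it has an apolar scheme $Z$ such that either $\lm(Z)<(t+1)p$, or $\lm(Z)=(t+1)p$ and $Z$ is not contained in the $d$th infinitesimal neighbourhood of any point.

Apolarity says that each $F_a$ lies in the image of $H^0(\mathcal O_Z(d))^*\to T_d^*$. This is a constructible condition on $\mathbb A\times\mathrm{Hilb}^r(\PP^n)$. Being contained in the $d$th infinitesimal neighbourhood of some point is also constructible. By Chevalley's theorem, the exceptional tuples form a constructible subset of the scheme $\mathbb A$.

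Apply Theorem \ref{gen} with $K$ an algebraic closure of the function field of $\mathbb A$. It shows that this subset does not contain the generic point. Hence it misses a dense open set.

Let $F$ lie in that open set. By Lemma \ref{nat}, every $Z_{F,z}$ has length exactly $(t+1)p$, and this number is $\crk(F)$. Any apolar scheme of this length lies in the $d$th infinitesimal neighbourhood of some point $z$. It therefore contains $Z_{F,z}$, and so equals it.\hfill$\square$

\section{\large Applications to Gorenstein Linkage and Cactus Varieties}

Theorem \ref{main} determines the structure of the rings in Question \ref{MQ}(b). They all have the self-linking property of the ideals in \cite[Remark 4.5]{A2}.

\begin{corollary}
Let $F$ be a general form of degree $d=2q+1\geq3$, with $n\geq n_0(q,1)$. Let $S=P/\mathfrak c$ be the coordinate ring, in an affine chart, of a shortest scheme apolar to $F$. Then $S$ is a compressed Gorenstein local ring of socle degree $d$. If $\m$ is the radical of $\mathfrak c$, then
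\[
\mathfrak c\inc\m^{q+1}\qquad\text{and}\qquad(\mathfrak c:_P\m^{q+1})=\m^{q+1}.
\]
\end{corollary}

\begin{proof}
By Theorem \ref{main}, the scheme is $Z_{F,z}$ for some $z$. So $S$ is local and $\m=\m_z$. The map $S\to S^*$, $f\mapsto f\vp_1^z$, is injective, hence bijective, and $S$ is Gorenstein.

Since $\lm(S)=2\binom{n+q}{q}$, both estimates at the end of the proof of Lemma \ref{nat} are equalities. Thus $\mathfrak c\inc\m^{q+1}$ and $\m^{q+1}S\simeq(P/\m^{q+1})^*$. Taking annihilators gives the formula for the colon ideal.

It also follows that $\m^{q+1+j}S\simeq(P/\m^{q+1-j})^*$ for $0\leq j\leq q+1$. So the Hilbert function of $S$ is $\min\{\dim Q_i,\dim Q_{d-i}\}$ for $0\leq i\leq d$, and $S$ is compressed.
\end{proof}

The $r$th {\it cactus variety} of the $d$th Veronese embedding of $\PP^n$ is the closure of the set of forms of cactus rank at most $r$.

\begin{corollary}
Let $d=2q+1\geq3$ and $n\geq n_0(q,1)$. Then $N_d$ is the largest cactus rank of any form of degree $d$. The $r$th cactus variety fills its ambient space if and only if $r\geq N_d$.
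\end{corollary}

\begin{proof}
Every form has cactus rank at most $N_d$ by Lemma \ref{nat}. By Theorem \ref{main}, equality holds on a dense open set.
\end{proof}

\begin{remark}
By \cite[Theorem 1.3]{Bu}, if the $r$th cactus variety fills its ambient space, then no linear rank method can prove a lower bound larger than $r$ for border rank. The corollary shows that, in odd degree and for large $n$, the best barrier obtainable in this way is exactly $N_d$.
\end{remark}

\section{\large The Even Degree Case}

In view of Theorem \ref{main} and \cite[Theorem 3.1]{A2}, one might expect a general form of degree $2q$ to have cactus rank $N_{2q}$ for large $n$. This is false, because the natural scheme becomes shorter at special points. Special supports are used for cubic surfaces in \cite{BJMR}, and are studied computationally in \cite{RT}.\\

\noindent
{\bf Notation:} In this section $\sk=K=\mathbb C$, $d=2q\geq4$ and $p'=\binom{n+q-1}{q-1}$.

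\begin{proposition}\label{even}
Let $e$ be the largest integer with $\binom{e+1}{2}\leq n$. Then every form $F$ of degree $2q$ satisfies $\crk(F)\leq N_{2q}-e$.
\end{proposition}

The proof uses the following consequence of the formula of Harris and Tu \cite{HT} for the class of a symmetric degeneracy locus.

\begin{theorem}[Harris, Tu]\label{HTthm}
Let $\mathcal E$ be a vector bundle on a smooth complex projective variety, with a symmetric bilinear form whose corank is less than $e$ at every point. Then $\det\big(c_{e+1-2i+j}(\mathcal E^*)\big)_{1\leq i,j\leq e}=0$ in rational cohomology.
\end{theorem}

\noindent
{\it Proof of Proposition \ref{even}.} Let $\mathcal E=\mathrm{Sym}^q(\Omega_{\PP^n}(1))$. Its fibre at $z$ consists of the elements of $T_q$ vanishing to order $q$ at $z$, and is identified with $Q_q$ in an affine chart. It carries the symmetric form $(f,g)\mapsto F(fg)$.

Differentiation in the direction of $z$ gives an exact sequence
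\[
0\to\mathcal E\to T_q\otimes\mathcal O\to T_{q-1}\otimes\mathcal O(1)\to0.
\]
So $c(\mathcal E^*)=(1-h)^{-p'}$, where $h$ is the hyperplane class. By the Jacobi--Trudi identity, the determinant in Theorem \ref{HTthm} is
\[
s_{(e,e-1,\ldots,1)}(1,\ldots,1)\,h^{\binom{e+1}{2}},
\]
where the Schur polynomial is evaluated at $p'$ ones. This class is nonzero, since $e\leq p'$ and $\binom{e+1}{2}\leq n$. Hence there is a point $z$ at which the form on $Q_q$ has rank at most $\dim Q_q-e$.

Let $A$ be the coordinate ring of $Z_{F,z}$, and let $\m=\m_z$. Lemma \ref{nat} embeds $\m^qA$ in $(P/\m^{q+1})^*$. Compose this embedding with restriction to $Q_q$. The kernel of the composite embeds in $(P/\m^q)^*$, which has dimension $p'$. The composite kills $\m^{q+1}A$, so its image has dimension at most $\dim Q_q-e$. Since $\lm(A/\m^qA)\leq p'$, we get
\[
\lm(A)\leq2p'+\dim Q_q-e=N_{2q}-e.\eqno\square
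\]

The argument of section 3 does not give a matching lower bound. A form of degree $2q$ has only $O(p^2)$ coefficients, so the bound (\ref{K0}) is too weak. We leave the following open.

\begin{question}
Fix $q\geq2$. Is $N_{2q}-e$ the cactus rank of a general form of degree $2q$ for all large $n$?
\end{question}

\end{document}
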